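\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\med}{\operatorname{med}}

\begin{document}

\title[Pinning threshold for a polymer with a defect line]{A power improvement of the pinning threshold for directed polymers with a defect line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $1+1$ dimensional directed polymer in an i.i.d.\ environment, with the potential raised by $u$ along an axis. Alexander and Y{\i}ld{\i}r{\i}m proved that the quenched critical point is $O(\beta)$ at small inverse temperature $\beta$. We show that it is at most $\beta^{1+c}$, with $c>0$, for every disorder law with finite exponential moments, and we bound the excess free energy from below. The proof controls the polymer up to lengths $\exp(\beta^{-c})$, through a comparison of its free energy profile with Brownian motion which uses no exact solvability. The conjecture that the critical point is zero remains open.
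\end{abstract}

\section{Introduction.}
\subsection{Physical Motivation}
The directed polymer in a random environment, introduced in \cite{HH}, describes an elastic line among point impurities. If a columnar defect is added, the line may follow the defect or wander in search of favorable impurities. In $1+1$ dimensions the two options are closely matched: a polymer of length $n$ should spend about $n^{1/3}$ steps on a given line, and its free energy should fluctuate by about $n^{1/3}$. Renormalization arguments \cite{TL,BK,HN} predict that an arbitrarily weak attraction $u$ pins the polymer, but only on lengths exponentially large in $1/u$.

Basu, Sidoravicius and Sly \cite{BSS} proved pinning for all $u>0$ in Poissonian and exponential last passage percolation. Sarkar, Sly and Zhang \cite{SSZ} showed that in the exponential case the transition is of infinite order. Both works rest on exact formulas. For the lattice polymer with general disorder no such formulas are available, and even the curvature of the free energy is a long-standing problem (see \cite{BFS}).

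\subsection{Mathematical Formulation of the Problem}
Let $S$ be the simple symmetric random walk on $\mathbb Z$, with expectation $E$. Let $v(t,x)$ be i.i.d.\ with mean zero and variance one, and suppose
\begin{equation}\label{expm}
\Lambda(\beta)=\log\E e^{\beta v(t,x)}<\infty\quad\text{for all }\beta\in\mathbb R .
\end{equation}
The \emph{quenched free energy} and \emph{critical point} are
\begin{gather*}
f^q(\beta,u)=\lim_{n\to\infty}\frac1n\E\log E\Big[e^{\beta\sum_{j=1}^n(v(j,S_j)+u1_{S_j=0})}\Big],\\
u_c^q(\beta)=\inf\{u:f^q(\beta,u)>f^q(\beta,0)\}.
\end{gather*}
Alexander and Y{\i}ld{\i}r{\i}m \cite[Section 2]{AY} showed that the limit exists, and that it equals the supremum over even $n$ of the same expression restricted to $S_n=0$. Their main theorem states that the quenched and annealed free energies are close when $u\ge K\beta$ and $\beta,\beta u$ are small. It follows that
\[
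0\le u_c^q(\beta)\le K\beta\quad\text{for small }\beta .
\]
To our knowledge this is the best published bound for the model.

The order $\beta$ is a natural barrier. It is the strength at which the defect becomes visible on the length $\beta^{-4}$ of the intermediate disorder limit \cite{AKQ}. A weaker defect must be detected by accumulating small gains over many scales. Comparisons with the log-gamma polymer \cite{KQ,R} reach lengths polynomial in $1/\beta$, that is, $O(\log(1/\beta))$ dyadic scales. We will use $\beta^{-c}$ scales.

Our first result is the tool that makes this possible. Only sites $(t,x)$ with $t+x$ even are used. Put $\omega=e^{\beta v-\Lambda(\beta)}$ and
\[
Z_{s,t}(x,y)=E\Big[\prod_{r=s}^{t-1}\omega(r,S_r)\,1_{S_t=y}\ \Big|\ S_s=x\Big].
\]
Let $B$ be an independent two-sided Brownian motion with variance $2\beta^2$ per unit length, and define the \emph{profile}
\[
h_t(x)=h_t^{n,\theta}(x)=\sum_yZ_{t,n}(x,y)e^{B(y)+\theta y},\qquad 0\le t\le n.
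\]
Fix
\[
N=\lfloor\exp(\beta^{-1/10000})\rfloor,\qquad \epsilon=\beta^{1/100}.
\]
We call a quantity \emph{negligible}, and denote it by $\varrho$, if it is at most $\exp(-c\beta^{-1/2000})$.

\begin{theorem}\label{compare}
Let $\beta$ be small, $t\le n\le N$ and $|\theta|\le\beta^2$. Let $w\ge0$ be a nonzero function supported in an interval of length at most $N$ containing the site $z$. Then
\[
\Psi_{1-\epsilon}(w)-\varrho\le\E\log\sum_xw(x)\frac{h_t(x)}{h_t(z)}\le\Psi_{1+\epsilon}(w)+\varrho,
\]
where $\Psi_\kappa(w)=\E\log\sum_xw(x)e^{\kappa(B(x)-B(z))+\theta(x-z)}$.
\end{theorem}

The main result is the following.

\begin{theorem}\label{main}
Assume \eqref{expm}. There are constants $c,C>0$ such that for all sufficiently small $\beta$,
\[
0\le u_c^q(\beta)\le\beta^{1+c}.
\]
More precisely, for $\beta^{1+c}\le u\le\beta/2$,
\[
f^q(\beta,u)-f^q(\beta,0)\ge\beta^8\exp\big(-(\beta/u)^C\big).
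\]
\end{theorem}

The proof also gives the curvature of the tilted free energy
\[
p(\beta,\theta)=\lim_{n\to\infty}\frac1n\E\log E\big[e^{\beta\sum_{j=1}^nv(j,S_j)+\theta S_n}\big]
\]
down to extremely small tilts.

\begin{theorem}\label{curv}
There is $c>0$ such that as $\beta\to0$, uniformly in $\exp(-\beta^{-c})\le|\theta|\le\beta^2$,
\[
p(\beta,\theta)-p(\beta,0)=(1+o(1))\theta^2/2 .
\]
\end{theorem}

We do not prove that $u_c^q(\beta)=0$, and our exponent $c$ is small. The relative error $\epsilon$ in Theorem \ref{compare} does not decrease with the scale, and this limits the number of scales that can be used.

The overall plan of the proof of Theorem \ref{main} is taken from \cite{BSS}: average over the position of the line, and collect gains from nearly optimal detours on many scales. The proof of Theorem \ref{compare} separates two sources along a version of the competition interface of \cite{GRSY}. Looking at two sources was prompted by the title of an unrefereed draft on first-passage percolation described in \cite{Sp}; we have not seen that draft and use nothing from it. Bounding endpoints by comparing two tilts is standard for solvable polymers \cite{Sep}.

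Below, $\beta$ is small, and $c,C$ are positive constants which depend only on the law of $v$ and may change from line to line. Large lengths and positions are rounded to sites without comment. The logarithms of $Z$ and $h$ have $L^2$ norm at most $N^C$, so negligible events contribute negligibly to their expectations.

\section{Proof of Theorem \ref{compare}: Comparison with Brownian Motion}
\subsection{Local Regularity of the Profile}
Let $P$ be the transition operator of $S$, so that $h_t=\omega(t,\cdot)Ph_{t+1}$. Let $p_s$ be the law of $S_s$, and write $\nabla\varphi(x)=\varphi(x+2)-\varphi(x)$.

\begin{lemma}\label{reg}
Outside a negligible event, for all $t\le n$ and $|x|\le3N$, the increment $g=\nabla\log h_t(x)$ satisfies
\[
|g|\le2\beta^{0.99},\qquad|g-\zeta|\le\beta^{1.02}.
\]
Here $\zeta=\zeta(t,x)$ is a linear function of certain potentials and increments of $B$, called \emph{local variables}, and $\E\zeta^2=4\beta^2(1+O(\beta^{0.05}))$. Outside the same event, setting the local variables to zero changes $\log h_t$ on $[-3N,3N]$ by a constant plus an error of at most $\beta^{0.89}$.
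\end{lemma}

\begin{proof}
Put $M=\beta^{-1/1000}$, $\lambda=\beta^{0.99}$ and $\ell_0=\beta^{-1.9}$. We work in the cone $|x|\le4N+t$. There we may assume $|v|\le M$ and $|B(x)-B(y)|\le M\beta|x-y|^{1/2}$.

\emph{Step 1: removing the disorder from a slab.} Let $\ell\le\ell_0$. Condition on $h_{t+\ell}$, and suppose $\log h_{t+\ell}$ is $\lambda$-Lipschitz. The ratio $Y=h_t(x)/P^\ell h_{t+\ell}(x)$ is the partition function of the walk from $x$ tilted by $h_{t+\ell}$. The map $\varphi\mapsto\log Pe^\varphi$ does not increase Lipschitz constants, and $\lambda^2\ell\le1$. So the law $\pi_s$ of this walk at time $s$ satisfies
\[
\pi_s(z)\le Cp_s(z-x)e^{\lambda|z-x|}\le C(s+1)^{-1/2}.
\]
We have
\[
Y-1=\sum_{s<\ell}\sum_z\pi_s(z)(\omega(t+s,z)-1)Y_{s,z},
\]
where $Y_{s,z}$ is a convex combination of the analogous ratios at time $t+s+1$. The summands are martingale differences when the rows are revealed backwards. Burkholder's inequality $\|\sum d_i\|_M^2\le CM\sum\|d_i\|_M^2$, the bound $\|\omega-1\|_M\le CM\beta$, and induction on $\ell$ give $\|Y-1\|_M\le CM^{3/2}\beta\ell^{1/4}$.

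Thus, outside a negligible event, $|\log Y|\le M^2\beta\ell^{1/4}$ for all $(t,x,\ell)$ for which the supposition holds. Composing slabs, we find that if $\log h_s$ is $\lambda$-Lipschitz for all $s>t$, then for every $\ell\le n-t$,
\begin{equation}\label{free}
|\log h_t-\log P^\ell h_{t+\ell}|\le\tfrac12D_\ell,\qquad D_\ell:=4M^2\beta(\ell^{1/4}+\ell\ell_0^{-3/4}).
\end{equation}

\emph{Step 2: smoothing.} Suppose $\psi$ is $a$-Lipschitz and $|r|\le D$. We claim that the Lipschitz constant $a'$ of $\log P^\ell e^{\psi+r}$ satisfies
\begin{equation}\label{smooth}
\tanh a'\le\tanh a+2\sqrt{\min(D,D^2)/\ell}.
\end{equation}
Tilt the $(\ell+1)$-step walk from $x$ by $e^{\psi+r}$ at its endpoint. The hyperbolic tangent of the slope at $x$ is the mean of the first step. By exchangeability this is the mean displacement divided by $\ell+1$. If $r=0$, each step has conditional mean at most $\tanh a$ in absolute value. Including $r$ costs relative entropy at most $\min(2D,D^2/2)$. Hoeffding's lemma and the entropy inequality now give \eqref{smooth}.

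\emph{Step 3: induction.} For dyadic $\ell\le2N$ let $\delta_\ell=C\sum(M^2\beta k^{-1/4}+\beta^{1.21})$, the sum being over dyadic $k\in[\ell,2N]$. We show by downward induction on $t$ that for each such $\ell$,
\begin{equation}\label{split}
\log h_t=\psi+r,\qquad\tanh\operatorname{Lip}(\psi)\le\delta_\ell,\qquad|r|\le D_\ell .
\end{equation}
The case $\ell=1$ implies that $\log h_t$ is $\lambda$-Lipschitz, so \eqref{free} is available at each stage. If $n-t\le\ell$, take $\psi=\log P^{n-t}e^{\psi_0}$, where $\psi_0$ is the linear interpolation of $B(y)+\theta y$ at mesh $\sqrt\ell$. Otherwise take $\psi=\log P^\ell h_{t+\ell}$, and apply \eqref{smooth} to the decomposition \eqref{split} for $(t+\ell,2\ell)$. The last term of \eqref{smooth} is then at most $CM^2\beta\ell^{-1/4}$ if $2\ell\le\ell_0$, and at most $C\beta^{1.21}$ otherwise.

\emph{Step 4: linearization.} Take a dyadic $\ell\asymp\beta^{-0.1}$ and put $k=\min(\ell,n-t)$. Since $\log Ph_s=P\log h_s+O(\lambda^2)$,
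\[
g=\beta\sum_{s<k}\nabla P^sv(t+s,\cdot)(x)+\nabla P^k\log h_{t+k}(x)+O(\ell\lambda^2).
\]
If $t+k<n$, let $\zeta$ be the first term. By \eqref{split} the second is $O(\delta_\ell+D_\ell\ell^{-1/2})=O(\beta^{1.023})$. If $t+k=n$, add $\nabla P^kB(x)$ to $\zeta$. The variance follows from the identity $\|\nabla p_s\|_2^2=4(\|p_s\|_2^2-\|p_{s+1}\|_2^2)$. Setting the variables in $\zeta$ to zero changes the logarithm of each path weight by at most $C\ell M\beta$, up to a common constant.
\end{proof}

\subsection{Separating Two Sources}
By translation invariance take $t=0$, and let $z=0$ be the left end of the interval. Write $\Phi_t(w)=\E\log\sum_xw(x)h_t(x)$ for deterministic $w$, and $\mathsf Tw=w(\cdot-2)$. Let $\xi_\pm$ be independent of everything else, normal with mean $2\theta$ and variance $4\beta^2(1\pm\epsilon)^2$. We claim that if $w'$ is supported in $[-N,0]$ and $w''$ in $[0,N]$, then
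\begin{equation}\label{two}
\E\Phi_0(w'+e^{\xi_-}w'')-\varrho\le\Phi_0(w'+\mathsf Tw'')\le\E\Phi_0(w'+e^{\xi_+}w'')+\varrho .
\end{equation}
Apply this with $w'=w1_{\{0\}}$ and $\mathsf Tw''=w1_{(0,\infty)}$, and repeat at most $N$ times. This collapses $w$ to a point mass of size $\sum_jw(2j)e^{\xi_1+\dots+\xi_j}$, where the $\xi_i$ are independent copies of $\xi_+$ or of $\xi_-$. Theorem \ref{compare} follows.

To prove \eqref{two}, we construct functions $\phi_t',\phi_t''$ supported weakly to the left and right of a site $x_t$. Start from $w',w''$ and $x_0=0$. Let $\phi_t=\phi_t'+\phi_t''$ and $r_t=\phi_t'(x_t)/\phi_t(x_t)$, with $0/0=0$. With probability $r_t$, give all the mass at $x_t$ to the left function and set $x_{t+1}=x_t+1$. Otherwise give it to the right function and set $x_{t+1}=x_t-1$. We call this \emph{rounding}. Then multiply both functions by $\omega(t,\cdot)$ and apply $P$, to obtain $\phi'_{t+1}$ and $\phi''_{t+1}$. Put
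\[
a_t=\E\Phi_t(\phi_t'+\mathsf T\phi_t''),\qquad b_t^\pm=\E\Phi_t(\phi_t'+e^{\xi_\pm}\phi_t'').
\]

After rounding, the two functions have disjoint supports, whether or not the right one is shifted. So they meet i.i.d.\ weights in row $t$ in either case. Hence $a_{t+1}$ and $b_{t+1}^\pm$ are the values of $a_t$ and $b^\pm_t$ computed after rounding. Thus $a_t-a_{t+1}$ and $b_t^\pm-b_{t+1}^\pm$ are expectations of a Jensen gap
\[
\begin{split}
J&=\log\big(1-\alpha+\alpha(r_t+(1-r_t)e^g)\big)-(1-r_t)\log(1-\alpha+\alpha e^g)\\
&=\tfrac12r_t(1-r_t)\alpha^2g^2e^{O(|g|)},
\end{split}
\]
and $0\le J\le|g|$. Here $g=\nabla\log h_t(x_t)$ for $a_t$, and $g=\xi_\pm$ for $b_t^\pm$. The number $\alpha$ is the share of the partition function carried by $x_t$ when its mass goes left.

Let $\mu=\phi_t(x_t)h_t(x_t)/\sum_x\phi_t(x)h_t(x)$. For $b_t^\pm$ we have $\alpha=\mu e^{O(|\xi_\pm|)}$, so
\[
b_t^\pm-b_{t+1}^\pm=2\beta^2(1\pm\epsilon)^2(1+O(\beta))\,\E[r_t(1-r_t)\mu^2].
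\]
For $a_t$, condition on $(\phi_t',\phi_t'',x_t)$, which is independent of $h_t$. Let $\mu_0$ be $\mu$ computed with the local variables at $(t,x_t)$ set to zero. Then $\mu_0$ is independent of $\zeta$. Outside a negligible event, Lemma \ref{reg} shows that $\alpha$ and $\mu$ both equal $\mu_0(1+O(\beta^{0.89}))$. Therefore
\[
a_t-a_{t+1}=2\beta^2(1+O(\beta^{0.02}))\,\E[r_t(1-r_t)\mu^2]+O(\varrho).
\]
Up to a negligible error, this lies between $b_t^--b_{t+1}^-$ and $b_t^+-b_{t+1}^+$.

Finally, at time $n$, shifting $\phi_n''$ has the same effect in law as multiplying it by $e^{\xi}$, with $\xi$ an independent copy of $B(2)+2\theta$. By convexity in $\xi$ we get $b_n^-\le a_n\le b_n^+$. Summing over $t$ proves \eqref{two}. \qed

\section{Proof of Theorem \ref{main}}
\subsection{Proof Outline}
Theorem \ref{compare} shows that, on each scale, the tilted free energy is close to a smooth function of the tilt. An induction over scales then yields both its curvature and the exponents $1/3$ and $2/3$, for lengths up to $N^{1/2}$.

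Call a block of the polymer \emph{good} if a nearly optimal detour within the block visits lines which the polymer itself avoids. We show that a block with Brownian boundary data is good with probability at least $(u/\beta)^C$. We also show that this probability changes little when the block is placed inside a much longer polymer. Gains from good blocks on different scales add up. After $(\beta/u)^C$ scales they exceed the cost of tying the polymer to the line.

\subsection{Further Preliminaries}
Write $\mu_{x,y}$ for the path measure corresponding to $Z_{s,t}(x,y)$, and $\gamma$ for the path. Replacing two paths by their pointwise minimum and maximum preserves the product of their weights. Hence the FKG and Holley inequalities apply. In particular $\mu_{x,y}$ is stochastically increasing in $x$ and $y$, also when paths are confined to the right of a barrier, and
\begin{equation}\label{tp}
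Z(x,y)Z(x',y')\ge Z(x,y')Z(x',y)\qquad(x\le x',\ y\le y').
\end{equation}
We refer to these facts as \emph{ordering}.

Reversing time changes each $\log Z$ by at most $1$, outside a negligible event. So our estimates also apply to forward profiles $\sum_xe^{B(x)}Z_{s,t}(x,\cdot)$, and with the two endpoints exchanged.

On an interval $I$ of length $R\le N$, we have $|\Psi_{1\pm\epsilon}-\Psi_1|\le C\epsilon\beta\sqrt R$. A maximum over $I$ differs from the corresponding logarithm of a sum by at most $\log N$. So for $z\in I$ and any $\varphi$ independent of $h_t$ and $B$,
\begin{multline}\label{replace}
\E\max_I\big(\varphi+\log h_t-\log h_t(z)\big)\\
=\E\max_I\big(\varphi+B-B(z)+\theta(\cdot-z)\big)+O(\epsilon\beta\sqrt R+\log N).
\end{multline}

\begin{lemma}\label{osc}
For $r\ge\beta^{-1/3}$, the oscillation of $\log h_t(x)-\theta x$ on an interval of length $R\le N$ exceeds $r$ with probability at most $Ce^{-cr^2/\beta^2R}+\varrho$.
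\end{lemma}

\begin{proof}
Let $Y$ be an increment of this function over distance $R$, of either sign, and let $r\ge\max(\beta^{-1/4},\beta\sqrt R)$. Theorem \ref{compare} for a two-point $w$ gives
\[
\tfrac r2\PP(Y>r)\le\E\log(1+e^{Y-r/2})\le\E\big((1+\epsilon)B(R)-r/4\big)_++e^{-r/4}+\varrho .
\]
This is the stated bound for a single increment. Dyadic chaining, with threshold $cr2^{-j/4}+\beta^{-1/4}$ at level $j$, completes the proof.
\end{proof}

\begin{lemma}\label{gap}
Let $\varphi$ be a deterministic continuous function on a compact interval, or any function on its sites. The set where $\varphi+B$ is within $b$ of its maximum has diameter at least $d$ with probability at most $Cb/(\beta\sqrt d)$.
\end{lemma}

\begin{proof}
Suppose the diameter lies in $[2r,4r)$. Then for some cell $A$ of a grid of mesh $r$, the maxima to the left and to the right of $A$ are both attained within $4r$ of $A$, and they differ by at most $b$. The first of these conditions is independent of the increment of $B$ across $A$, and it forces the global maximizer to be within $4r$ of $A$. Given all increments outside $A$, the second condition has probability at most $Cb/(\beta\sqrt r)$. Sum over $A$, and then over $r=2^{j-1}d$, $j\ge0$.
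\end{proof}

Define the even convex function
\[
H(\theta)=N^{-1}\E\log h_0^{N,\theta}(0),\qquad\text{and put}\quad f=H(0).
\]

\begin{lemma}\label{finite}
For $|\theta|\le\beta^2$ we have $|p(\beta,\theta)-\Lambda(\beta)-H(\theta)|\le N^{-1/3}$.
\end{lemma}

\begin{proof}
Let $Y=\sum_yZ_{0,N}(0,y)e^{\theta y}$. Then $\E\log Y=NH(\theta)+O(\sqrt N)$, and superadditivity gives $N(p-\Lambda)\ge\E\log Y$. For $0<\lambda\le1/2$, the fractional moment bound of \cite{CV}, which follows from $(\sum a_i)^\lambda\le\sum a_i^\lambda$, gives
\[
\lambda N(p-\Lambda)\le\log\big((N+1)\E Y^\lambda\big).
\]
The martingale differences $D_j$ of $\log Y$, row by row, satisfy $\E[e^{\pm D_j}\mid\text{earlier rows}]\le\E\omega^{-1}$ by Jensen's inequality. So $\E Y^\lambda\le\exp(\lambda\E\log Y+C\lambda^2N)$. Take $\lambda=N^{-1/2}$.
\end{proof}

\subsection{Transversal Fluctuations and Curvature}
The scales of space, free energy and tilt at time $\tau$ are
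\[
W_\tau=\max\big(\beta^{-5/2}\tau^{1/6},\ \beta^{2/3}\tau^{2/3}\big),\qquad\sigma_\tau=\beta\sqrt{W_\tau},\qquad\theta_\tau=\sigma_\tau/W_\tau .
\]
The first entry of the maximum serves only to start an induction. We always have $\tau\theta_\tau^2\le\sigma_\tau$, with equality for $\tau\ge\beta^{-19/3}$. We drop the index from $W$ and $\sigma$ when $\tau$ is understood.

Let $Q^\theta$ be the path measure corresponding to $h_0^{n,\theta}(0)$, and let $\mathbf P=\E Q^\theta$. For even $\tau\le n$ put
\[
X=X^\theta=\log h_0(0)-\log h_\tau(0),\qquad\chi(\theta)=2\big(H(\theta)-H(0)\big)/\theta^2 .
\]

\begin{lemma}\label{conc}
Suppose $\beta^{-3}/2\le z\le N/10$ and $\mathbf P(\max_{s\le\tau}|\gamma_s|\ge z)\le\pi$. Then for $r\ge\beta\sqrt z$,
\[
\PP(|X-\med X|>r)\le Ce^{-cr^2/\beta^2z}+C\pi+\varrho .
\]
\end{lemma}

\begin{proof}
Let $X(x)=\log h_0(x)-\log h_\tau(x)$. Let $Y(x)$ be the logarithm of $\sum_yZ_{0,\tau}(x,y)e^{\theta(y-x)}$, restricted to paths which stay within $z$ of $x$. By the hypothesis and Lemma \ref{osc}, the quantities
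\[
|X(0)-Y(0)|,\qquad|X(3z)-Y(3z)|,\qquad|X(0)-X(3z)|
\]
are all at most $r/10$, except with the stated probability. Since $Y(0)$ and $Y(3z)$ are i.i.d., the claim follows by symmetrization.
\end{proof}

\begin{proposition}\label{loc}
Let $\tau\in[\beta^{-3},N^{1/2}]$ be even, and let $n\le N$, $|\theta|\le20\theta_\tau$ and $m\ge0$. Then
\begin{equation}\label{dev}
\mathbf P\big(\max_{s\le\tau\wedge n}|\gamma_s|\ge mW\big)\le Ce^{-cm}+\varrho,
\end{equation}
and if $n\ge\tau$,
\begin{equation}\label{mean}
\E X=\tau H(\theta)+O(\epsilon\sigma\log N),\qquad\PP(|X-\E X|>m\sigma)\le Ce^{-cm}+\varrho .
\end{equation}
Moreover $\chi(\theta)=1+o(1)$, uniformly for $N^{-1/6}\beta\le|\theta|\le\beta^2$.
\end{proposition}

\begin{proof}
\emph{Step 1: curvature at larger tilts.} For $n=N$, the $Q^\theta$-mean of $\gamma_{t+1}-\gamma_t$ is $\tanh D_t$, where
\[
e^{2D_t}=\frac{\sum_xZ_{0,t}(0,x)\omega(t,x)h_{t+1}(x+1)}{\sum_xZ_{0,t}(0,x)\omega(t,x)h_{t+1}(x-1)} .
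\]
Translating the future environment shows that $\E D_t=\theta$. By Lemma \ref{reg}, $|D_t|\le\beta^{0.99}$ outside a negligible event. Hence
\[
H'(\theta)=N^{-1}\sum_t\E\tanh D_t=\theta+O(\beta^{2.97}),
\]
and so $\chi=1+o(1)$ on $[\beta^{2.9},\beta^2]$.

We now prove by induction on dyadic $\tau\le2N^{1/2}$ that $\chi\le2$ on $[\theta_\tau,\beta^2]$, and that for all $n\le N$, $|\theta|\le40\theta_\tau$ and $m\ge0$,
\begin{equation}\label{hyp}
\mathbf P\big(\max_{s\le\tau\wedge n}|\gamma_s|\ge mW\big)\le e^{100-m/A}+\varrho_\tau .
\end{equation}
Here $A$ is a large constant, $\varrho_{2\tau}=C\varrho_\tau$, and the constants $c,C$ below do not depend on $A$. All the $\varrho_\tau$ are then negligible, and it suffices to consider $m\le1/\beta$. For the largest dyadic $\tau\le\beta^{-3}$, \eqref{hyp} is trivial because $\tau\le W$. Assume the two statements for $\tau$.

\emph{Step 2: the law of $X$.} Lemma \ref{conc} with $z=m\sqrt AW$ gives
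\begin{equation}\label{Xtail}
\PP(|X-\E X|>m\sigma)\le Ce^{-cm/\sqrt A}+C\varrho_\tau .
\end{equation}
By \eqref{hyp}, imposing $|\gamma_\tau|\le W\log^2N$ changes $\E X$ by $O(1)$. Theorem \ref{compare}, applied to $h_\tau$, then gives $\E X=F(\theta)+O(\epsilon\sigma\log N)$ for every $n\ge\tau$, where
\[
F(\theta)=\E\log\sum_{|y|\le W\log^2N}Z_{0,\tau}(0,y)e^{B(y)+\theta y}.
\]
Cut $[0,N]$ into blocks of length $\tau$; a remainder contributes $O(\tau)$. This gives
\begin{equation}\label{HF}
\tau H(\theta)=F(\theta)+O(\epsilon\sigma\log N).
\end{equation}

\emph{Step 3: doubling $\tau$.} Let $|\theta|\le39\theta_\tau$, $\theta'=\theta+\theta_\tau$ and $n\ge\tau$. The function $\Delta=\log(h_\tau^{\theta'}/h_\tau^\theta)$ is increasing by \eqref{tp}. So
\[
Q^\theta(\gamma_\tau\ge mW)\le\exp\big(X^{\theta'}-X^\theta-\Delta(mW)+\Delta(0)\big).
\]
By Lemma \ref{osc}, $\Delta(mW)-\Delta(0)\ge m\sigma/2$ except with probability $Ce^{-cm}+\varrho$. Also $\E X^{\theta'}-\E X^\theta\le C\sigma$, by Step 2 and the bound $\chi\le2$. With \eqref{Xtail} and symmetry we get
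\[
\mathbf P(|\gamma_\tau|\ge mW)\le Ce^{-cm/\sqrt A}+C\varrho_\tau .
\]
Now $W_{2\tau}\ge1.12W$ and $40\theta_{2\tau}\le39\theta_\tau$. On the event $|\gamma_\tau|<0.05mW$, ordering places the rest of the path between the paths started from the deterministic points $(\tau,\pm0.05mW)$. So the left side of \eqref{hyp} for $2\tau$ is at most
\[
3e^{100-1.06m/A}+Ce^{-cm/\sqrt A}+C\varrho_\tau .
\]
If $A$ is large, this proves \eqref{hyp} for $2\tau$ when $m\ge100A$. For smaller $m$ there is nothing to prove.

\emph{Step 4: curvature at the next scale.} For $\tau\le\beta^{-19/3}$, Step 1 already gives the required bound on $\chi$. Let $\tau>\beta^{-19/3}$. Given the potentials, the logarithm in the definition of $F$ has standard deviation at most $C\sigma\log N$. Differentiating the Cameron--Martin density on $|y|\le W\log^2N$ four times therefore gives
\[
|F^{(4)}|\le C\sigma\theta_\tau^{-4}\log^5N.
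\]
The function $F$ is even. Put $\eta=\epsilon^{1/4}$. By \eqref{HF}, Taylor's formula and $\tau\theta_\tau^2=\sigma$,
\[
\chi(\theta)=F''(0)/\tau+O\big((\eta^2+\epsilon/\eta^2)\log^5N\big)\quad\text{on }[\eta\theta_\tau/2,\eta\theta_\tau].
\]
These intervals overlap for consecutive dyadic $\tau$, and the first lies in the range of Step 1. Hence $\chi=1+o(1)+O(\epsilon^{1/2}\log^6N)=1+o(1)$ down to $\eta\theta_\tau/2$. This is below $\theta_{2\tau}$, so the induction is complete.

For general $\tau$, \eqref{dev} follows from the next dyadic scale, and \eqref{mean} follows from it as in Step 2.
\end{proof}

\subsection{Point-to-Point Estimates}
From now on, lengths $\tau$ are even and lie in $[\beta^{-7},N^{1/2}]$. Thus
\[
W=(\beta\tau)^{2/3},\qquad\sigma\ge1/\beta,\qquad\sigma W=\beta^2\tau .
\]
Write $G_{s,t}=\log Z_{s,t}-(t-s)f$ and $G=G_{0,\tau}$.

\begin{lemma}\label{ker}
Let $1\le m\le\beta^{-1/2000}$ and $h^\pm=h_0^{\tau,\pm10m\theta_\tau}$. With probability at least $1-Ce^{-cm}$, for all $x,y,z\in[-mW,mW]$:
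\begin{itemize}
\item[(a)] $G(x,y)-G(z,y)\le\log(2h^\pm(x)/h^\pm(z))$, where $\pm$ is the sign of $x-z$;
\item[(b)] $|G(x,y)-G(z,y)|\le Cm\eta^{1/3}\sigma$ if $|x-z|\le\eta W$ and $\beta\le\eta\le1$;
\item[(c)] $|G(x,y)|\le Cm^2\sigma$, and $G(x,y')\le Cm\sigma-\theta_\tau|x-y'|/2$ for all $y'$.
\end{itemize}
Moreover, for $|y|\le mW$ we have $\E|G(0,y)|\le Cm^2\sigma$, and
\begin{equation}\label{ptdev}
\E\mu_{0,y}\Big(\max_{s\le\tau}|\gamma_s|\ge m^2W\ \text{ or }\max_{s\le\tau/m^3}|\gamma_s|\ge W/m\Big)\le Ce^{-cm}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $m$ large. Let $\theta=10m\theta_\tau$ and $n=\tau$. Cut $[0,\tau]$ into about $m^3$ pieces of length about $\tau/m^3$. On these pieces the scales are $W/m^2$, $\sigma/m$ and $m\theta_\tau$, so Proposition \ref{loc} applies. By ordering, for $k\ge1$,
\[
\mathbf P\big(\max_{s\le\tau}|\gamma_s|\ge CmkW\big)\le Cm^3e^{-ck}+\varrho .
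\]
Lemma \ref{conc} then gives $|X^\theta-\E X^\theta|\le Cm^{3/2}\sigma$ with probability at least $1-Ce^{-cm}$. Summing \eqref{mean} over the pieces gives $\E X^\theta=\tau f+(50+o(1))m^2\sigma$. Since
\[
Q^\theta(\gamma_\tau\le2mW)\le\exp(X^0-X^\theta+20m^2\sigma),
\]
we have $Q^\theta(\gamma_\tau\ge2mW)\ge1/2$ with probability at least $1-Ce^{-cm}$.

On this event, $\mu_{0,y}(A)\le2Q^\theta(A)$ for every increasing event $A$. Together with the mirror image of this bound, the deviation estimates above give \eqref{ptdev}.

Apply the same conclusion to the starting point $-mW$. By ordering, for all $z,y\in[-mW,mW]$, at least half of $h^+(z)$ comes from endpoints $y'\ge y$. For $x>z$, \eqref{tp} then gives $h^+(x)\ge\frac12h^+(z)Z(x,y)/Z(z,y)$. This and its mirror image prove (a). Lemma \ref{osc} and a union bound over dyadic $\eta$ give (b).

With $\theta=\pm\theta_\tau$ we have
\[
G(x,y')\le\log h_0(x)-B(y')-\theta y'-\tau f.
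\]
The second part of (c) follows from this, \eqref{mean}, Lemma \ref{osc}, and the usual bounds on Brownian increments.

By \eqref{dev} and \eqref{mean} with $\theta=0$, some $|y|\le mW$ has $G(0,y)\ge-Cm\sigma$, with probability at least $1-Ce^{-cm}$. With (b) in both variables, this gives the first part of (c). Integrating these tails bounds the moments.
\end{proof}

We also need a joint bound on the increments at several scales.

\begin{lemma}\label{energy}
Fix a site $z$ and let $|\theta|\le\beta^2$. Put $s_j=2^{-j/2}\sigma$ and
\[
\xi_j=\max_{|x-z|\le2^{-j}W}\big(\log h_0(x)-\log h_0(z)-\theta(x-z)\big).
\]
If $J\ge1$ and $2^J\le\beta^{-c}$, then $\PP\big(\sum_{j=0}^J(\xi_j/s_j)^2>CJ\big)\le4^{-J}$.
\end{lemma}

\begin{proof}
Let $A$ be a large constant. If the sum exceeds $CAJ$, there are integers $0\le k_j\le\xi_j/s_j$ with $\sum k_j^2\in[AJ,4AJ]$. There are at most $(CA)^J$ such vectors. For a given vector, the probability that $\xi_j\ge k_js_j$ for all $j$ is at most
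\[
s_J^{-1}\E\min_ja_j,\qquad a_j=(\xi_j-(k_j-1)s_j)_+ .
\]
Use the identity $\min_ja_j=\sum_{U\ne\emptyset}(-1)^{|U|+1}\max_{j\in U}a_j$. Each maximum has the form \eqref{replace}. So we may replace the profile by $B$ at a cost of $C2^J\epsilon\sigma$.

For $B$ we have $\xi_j\le\sum_{i\ge j}s_iY_i$, where the $Y_i$ are the normalized oscillations on the dyadic annuli and on the central interval. They are independent and have Gaussian tails. Hence $\sum(\xi_j/s_j)^2\le C\sum Y_i^2$, and by Cauchy--Schwarz $\E\min_j a_j\le\sigma C^Je^{-cAJ}$. The total probability is at most $(CA)^J(e^{-cAJ}+\epsilon)$, which is at most $4^{-J}$ for large $A$ and small $c$.
\end{proof}

\subsection{Transfer Between Scales}
A \emph{rule} $\G$ of length $\tau$ declares each pair $(x,y)$ good or bad. It depends only on the potentials at times in $[0,\tau)$, and commutes with spatial translations. It is applied to other time intervals by translation. The \emph{margin} of a function $V$ on pairs is
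\[
\Delta(V)=\max V-\max_{\rm bad}V.
\]
Let $B'$ be an independent copy of $B$, and put
\[
\delta=\beta^{1/100000},\qquad b=b_\tau=\delta^{11}\sigma_\tau .
\]
For an interval $I$ of length $R$, define
\[
q(\G,R)=\E\min\big(\Delta(V)/b,1\big),\qquad V(x,y)=B(x)+G(x,y)+B'(y),\quad x,y\in I.
\]
Throughout this subsection, $K\le1/\delta$ is large.

Given even times $t_0<\dots<t_k$, the \emph{weight} of a sequence $(x_0,\dots,x_k)$ is
\[
B(x_0)+\sum_iG_{t_{i-1},t_i}(x_{i-1},x_i)+B'(x_k).
\]

\begin{lemma}\label{window}
Let $k\le7$, let the gaps $t_i-t_{i-1}$ lie in $[\tau,700\tau]$, and let $KW\le R\le10KW$. Let $x^*$ maximize $B+B'$ on $I$. With probability at least $1-CK^{-1/8}$, the following hold.
\begin{itemize}
\item[(i)] $x^*$ is at distance at least $K^{3/4}W$ from the ends of $I$.
\item[(ii)] Among the sequences with some entry in $I$, those with weight within $\sigma$ of the largest have diameter at most $CK^{1/50}W$, and lie within $\sqrt KW$ of $x^*$.
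\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the arcsine law. For (ii), apply Lemma \ref{ker}(c) with $m=K^{1/100}$, in both time directions, to all pairs of times and to $O(K)$ windows covering $I$. Use also the corresponding bound on Brownian increments. A sequence with $x_i\in I$ then has weight at most
\[
(B+B')(x_i)+Cm\sigma-c\theta_\tau(|x_0-x_i|+|x_k-x_i|).
\]
The constant sequence at $x^*$ has weight at least $(B+B')(x^*)-Cm^2\sigma$. So for the sequences in question, $x_0$ and $x_k$ are within $Cm^2W$ of $x_i$, and $(B+B')(x_i)$ is within $Cm^2\sigma$ of the maximum. By Lemma \ref{gap}, $x_i$ is within $\sqrt KW/2$ of $x^*$, except with probability $Cm^2K^{-1/4}$. In particular $x_0,x_k\in I$. The same kernel bounds, now applied from $x_0$ and $x_k$, control the remaining entries.
\end{proof}

Define $q^*(\G,K)$ like $q(\G,R)$, with the following changes. The pairs range over sites within $\sqrt KW$ of a uniform point $U\in[0,2]$. The process $-(B+B')$ is replaced by a two-sided three-dimensional Bessel process centered at $U$, and $B-B'$ by an independent Brownian motion. Both have variance parameter $4\beta^2$.

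\begin{lemma}\label{bessel}
If $KW\le R\le10KW$, then $|q(\G,R)-q^*(\G,K)|\le CK^{-1/8}$.
\end{lemma}

\begin{proof}
By Lemma \ref{window}, only pairs within $\sqrt KW$ of $x^*$ matter. Translating $I$, $B$ and $B'$ together by an independent uniform amount makes the position of $x^*$ relative to the lattice uniform. The environment seen from $x^*$ has its usual law and is independent of $B,B'$.

Denisov's theorem \cite{D} says that, given the location of the maximum of a Brownian motion on an interval, the two pieces seen from the maximum are independent meanders. Imhof's relation \cite{I} says that a standard meander of length $L$ has density $\sqrt{\pi L/2}/\rho(L)$ with respect to the Bessel process $\rho$. On $[0,r]$, with $r\le L/2$, this density becomes $1+O((r+\rho(r)^2)/L)$. So the total variation distance is $O(r/L)=O(K^{-1/4})$.
\end{proof}

Now place the block $[0,\tau]$ inside a slab $[s,t]$, where $-s$ and $t-\tau$ are even and lie in $[\tau,700\tau]$. For all $x,y$ put
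\[
\tilde V(x,y)=\log\sum_{x',y'\in I}e^{B(x')}Z_{s,0}(x',x)Z_{0,\tau}(x,y)Z_{\tau,t}(y,y')e^{B'(y')}.
\]

\begin{lemma}\label{inner}
If $R=KW$, then $\E\min(\Delta(\tilde V)/b,1)\ge q(\G,R)-CK^{-1/8}$.
\end{lemma}

\begin{proof}
Define $V^\circ$ like $\tilde V$, but with $x,y\in I$ and with $x',y'$ unrestricted. By Lemma \ref{window}, the two constraints give the same nearly optimal sequences. So $\min(\Delta,b)$ differs by $O(\log N)$ between $\tilde V$ and $V^\circ$, except with probability $CK^{-1/8}$.

Next, $\min(\Delta(V^\circ),b)=\max V^\circ-\max(V^\circ-b1_{\rm good})$. In each maximum, use \eqref{replace} to replace first the future profile and then the past profile by Brownian motions. The error is $O(\epsilon\sqrt K\sigma+\log N)=O(\delta b)$.
\end{proof}

Given $\G$, define a rule $\G'$ of length $7\tau$. A pair $(x,y)$ is good for $\G'$ if, with $\mu_{x,y}$-probability at least $1-1/N$, the middle block of length $\tau$ has a $\G$-good pair of endpoints.

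\begin{lemma}\label{step}
If $R=KW_\tau$, then $q(\G',R)\ge q(\G,R)-CK^{-1/8}$.
\end{lemma}

\begin{proof}
Use the times $-3\tau,-2\tau,\dots,4\tau$, and sequences with first and last entries in $I$. Work on the event of Lemma \ref{window}. Put $d=\delta^{20}W$ and $\kappa=\delta^{12}\sigma$.

\emph{Step 1: nearly optimal sequences stay close.} Fix one of the eight times. Let $\varphi$ be the sum of the logarithms of the unrestricted past and future profiles at that time, viewed as a function on $I$. Let $D_a$ be the diameter of the set where $\varphi\ge\max\varphi-a$. Let $\psi$ take independent uniform signs on the cells of a uniformly shifted grid of mesh $d$. Averaging over $\psi$ only,
\[
b\,1_{D_{5b}>d}\le\E_\psi\max(\varphi+10b\psi)-\max\varphi\le20b\min(D_{20b}/d,1).
\]
For the lower bound, with probability $1/4$ the maximizer gets the sign $-$ and a given distant near-maximizer gets the sign $+$. For the upper bound, the grid must cut the set of near-maximizers.

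By \eqref{replace}, we may replace the future profile by $B$ in the middle expression, at a cost of $O(\delta b)$ in expectation. Lemma \ref{gap} then gives
\[
\PP(D_{5b}>d)\le Cb/(\beta\sqrt d)+C\delta\le C\delta.
\]
So we may assume that all sequences with weight within $3b$ of the optimum are within $d$ of each other at all eight times.

\emph{Step 2: they can be spliced.} Call an interval of length $2d$ with endpoints in $d\mathbb Z$ a \emph{cell}. In a slab of length $\tau$, the \emph{mass} of the rectangle $[x,x']\times[y,y']$ is
\[
G(x,y)+G(x',y')-G(x,y')-G(x',y).
\]
It is additive, and nonnegative by \eqref{tp}. A pair of cells is \emph{heavy} if its mass exceeds $\kappa$.

Let $L=CK^{1/50}W$. By Lemma \ref{ker}, the mean mass of $[0,W]\times[-2L,2L]$ is at most $CK^{1/25}\sigma$. By translation invariance, a given cell therefore forms a heavy pair with at most $C\delta^8K^{1/25}$ cells within distance $L$, on average. Different slabs are independent. So the expected number of chains of three consecutive heavy pairs, starting in $I$ and with steps at most $L$, is at most
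\[
CK\delta^{-20}(\delta^8K^{1/25})^3\le C\delta .
\]
We may assume that there is no such chain before or after the middle block.

\emph{Step 3.} Let $\gamma^*$ be an optimal sequence, and let $(x,y)$ be an outer pair whose value is within $b_{7\tau}\le2b$ of the best. Suppose $(x,y)$ is $\G'$-bad. There are at most $N^6$ sequences from $x$ to $y$. So one of them, $\gamma$, has a bad middle pair and weight within $C\log N$ of the best sequence from $x$ to $y$.

By Steps 1 and 2, we can exchange the central parts of $\gamma$ and $\gamma^*$ at a non-heavy pair of cells on each side of the middle block. This lowers the total weight by at most $2\kappa$. The new sequence from $x$ to $y$ has weight at most that of $\gamma$ plus $C\log N$. Hence the other new sequence, which has a bad middle pair, is within $2\kappa+C\log N$ of the optimum. Thus $\Delta(\tilde V)\le3\kappa$.

Consequently, off the exceptional events, $\Delta(\tilde V)>3\kappa$ implies that the margin for $\G'$ is at least $b_{7\tau}$. Since $\kappa=\delta b$, Lemma \ref{inner} completes the proof.
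\end{proof}

Let $T\le N^{1/4}$ be even, and let $I$ be the centered interval of length $K_0W_T$, where $K_0\le\delta^{-1/2}$ is large. Let $\nu$ be the mixture of the measures $\mu_{x,y}$ on $[0,T]$, with weights proportional to $e^{B(x)}Z_{0,T}(x,y)e^{B'(y)}$ for $x,y\in I$.

\begin{proposition}\label{transfer}
Let $\G$ be a rule of length $\tau\le T/100$. Let $s$ be even, with $[s,s+\tau]\subset[T/3,2T/3]$, and put $R_0=\min(|I|,W_\tau/\delta)$. Then
\[
\E\nu\big((\gamma_s,\gamma_{s+\tau})\text{ is good}\big)\ge q(\G,R_0)-CK_0^{-1/8}-C\delta^{1/8}\log T .
\]
\end{proposition}

\begin{proof}
Consider concentric blocks of lengths $\tau_j=7^j\tau$, up to the last index $J$ with $\tau_J\le T/100$. Let $\G_0=\G$, $\G_{j+1}=\G_j'$ and $R_j=\min(|I|,W_{\tau_j}/\delta)$. Then $R_J=|I|$, and
\[
K_j:=R_j/W_{\tau_j}\ge\min(K_07^{2(J-j)/3},1/\delta).
\]
Lemmas \ref{step} and \ref{bessel} give $q(\G_{j+1},R_{j+1})\ge q(\G_j,R_j)-CK_j^{-1/8}$.

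Apply Lemma \ref{inner} to the last block inside $[0,T]$. When the margin exceeds $C\log N$, the endpoints of that block are $\G_J$-good with $\nu$-probability at least $1-1/N$. Passing back from $\G_J$ to $\G$ loses at most $J/N$.
\end{proof}

\subsection{Probability of a Good Block}
We first show that point-to-point free energies can exceed the typical growth rate.

\begin{lemma}\label{upper}
There is a site $|y_0|\le CW$ such that, with probability at least $c$, the paths from $(0,0)$ to $(\tau,y_0)$ which stay in $[-CW,CW]$ have total weight at least $e^{\tau f+c\sigma}$.
\end{lemma}

\begin{proof}
Let $Y(x)=\max_yG(x,y)$. By \eqref{mean}, $\E\max_y(G(0,y)+B(y))=o(\sigma)$. Let $y^*$ attain $Y(0)$. By Lemma \ref{ker}, with probability at least $1/2$ we have $G(0,y^*+W)\ge Y(0)-C\sigma$. Independently, $B(y^*+W)-B(y^*)$ exceeds $(C+1)\sigma$ with probability at least $c$. Hence $\E Y(0)\le-c\sigma$. By Lemma \ref{ker}(b),(c), there is $c_1>0$ such that $Y\le-c_1\sigma$ on $[-c_1W,c_1W]$ with probability at least $c_1$.

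Let $K$ be a large constant, and let $I$ and $I^+$ be the centered intervals of radii $KW$ and $(K+K^{1/4})W$. The time reversals of \eqref{replace} and \eqref{mean} give
\[
\E\max_{y\in I}\max_x\big(B(x)+G(x,y)\big)=\E\max_IB+o(\sigma).
\]
By Lemma \ref{ker}(c), restricting $x$ to $I^+$ changes the left side by $O(\sigma/K)$. Brownian scaling then gives
\[
\E\max_{I^+}(B+Y)\ge\E\max_{I^+}B-C\sigma K^{-1/4}.
\]

On the other hand, the maximizer $x^*$ of $B$ on $I^+$ is independent of $Y$. By Lemma \ref{gap}, with probability at least $1/2$ we have $B\le B(x^*)-c_2\sigma$ at all sites of $I^+$ farther than $c_1W$ from $x^*$. Therefore
\[
\E\max_{I^+}(B+Y)\le\E\max_{I^+}B+\E\max_{I^+}Y_+-c_3\sigma,
\]
where $c_3>0$ does not depend on $K$. Fixing $K$ large, we get $\E\max_{I^+}Y_+\ge c_3\sigma/2$.

By Lemma \ref{ker}(c), with probability at least $c$ some pair in $[-CW,CW]^2$ has $G\ge c\sigma$. By (b) we may take this pair from a fixed grid of bounded cardinality, and hence we may fix it. Translate it to $(0,y_0)$, and use \eqref{ptdev} to confine the paths.
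\end{proof}

Put $\hat u=u/\beta$. We assume that $\hat u$ is smaller than a suitable constant, and that $\hat u\ge\beta^{c_*}$. The constant $c_*>0$ is taken so small that the finitely many requirements of the form $\hat u^{-C}\le\beta^{-c}$ below are met.

Let $Z^a$ be $Z$ with an extra factor $e^{\beta u}$ for each counted site on the line $x=a$. For a block of length $\tau$ with endpoints $(x,y)$, put $g_a=\log(Z^a(x,y)/Z(x,y))\ge0$. Call a path \emph{far} if it stays at distance more than $W$ from $a$ during the block. Call $a$ \emph{active} if
\[
|a-x|\le C_0W,\qquad g_a\ge4,\qquad\mu_{x,y}(\text{far})\ge1/2 .
\]
Let $\G$ be the rule which declares $(x,y)$ good if
\[
\sum_{a\text{ active}}g_a\ge\tfrac12\hat u^2\beta^2\tau .
\]

\begin{proposition}\label{good}
There are constants $C_0,C_1,k_0$ such that if $\tau\ge\beta^{-8}$ is a multiple of $k_0$, then $q^*(\G,K)\ge\hat u^{C_1}$ for all large $K\le1/\delta$.
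\end{proposition}

\begin{proof}
Write $\tau=3n$ and $\mu_z=\mu_{z,z}$. Put $\eta=\hat u^7$ and $d=\eta W$. Let $\mathcal L=[n,2n)\times(-\infty,0]$, and let $A$ be the decreasing event that the path visits $\mathcal L$.

\emph{Step 1: an attractive detour.} By \eqref{ptdev}, there is $z_1\le CW$ with $\E\mu_{z_1}(\min\gamma\le2W)\le1/40$. By FKG and Lemma \ref{ker}, there is a constant $C'$ such that with probability at least $1/2$,
\begin{gather}
\mu_{z_1}(\min\gamma\le2W\mid A^c)\le1/4,\label{confined}\\
Z_{0,\tau}(z_1,z_1;A^c)\le e^{\tau f+C'\sigma},\qquad G_{0,n}(z_1,-W),\ G_{2n,\tau}(-W,z_1)\ge-C'\sigma.\notag
\end{gather}
These conditions do not involve the potentials in $\mathcal L$.

Let $k$ be a large even constant, and put $k_0=6k$. Join $(n,-W)$ to $(2n,-W)$ by $k$ independent segments from Lemma \ref{upper}, each of length $n/k$, with alternating displacements $\pm y_0$. They stay in $\mathcal L$. With probability at least $c^k$, their total weight is at least $\exp(nf+ck^{2/3}\sigma)\ge\exp(nf+3C'\sigma)$. So with probability at least some constant $p_0>0$, both \eqref{confined} and $\mu_{z_1}(A)\ge1/2$ hold.

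\emph{Step 2: typical behavior.} Choose $z_2\le CW$ and then $z_3\le CW$ large. We claim that the following hold with probability at least $1-p_0/2$, for all points $z\in[z_1,z_2+2d]$ of the grid $z_1+d\mathbb Z$.
\begin{itemize}
\item[(i)] $\mu_{z_2}(A)<1/4$.
\item[(ii)] With $\mu_z$-probability at least $7/8$, the path stays in $[-z_3,z_3]$ and oscillates by at most $W$ on each subinterval of $[n,2n]$ of length $\hat u\tau$.
\item[(iii)] On $[-z_3,z_3]^2$, moving the arguments by at most $3d$ changes $G_{0,n}$, $G_{2n,\tau}$ and $G$ by at most $C\eta^{1/3}\sigma$.
\item[(iv)] Let $J=\lceil\log_2(1/\eta)\rceil$ and $r=\max(|x-z|,|y-z|)$. There are numbers $M_j\ge0$, depending on $z$, with $\sum_{j\le J}M_j^2\le CJ$, such that
\[
G(x,y)-G(z,z)\le
\begin{cases}
M_j2^{-j/2}\sigma,&r\le2^{-j}W,\ 0\le j\le J,\\
C\sigma(1+r/W)^{1/4}-\theta_\tau|x-y|/2,&r\le W/\delta .
\end{cases}
\]
\end{itemize}
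Item (i) and the first half of (ii) follow from \eqref{ptdev} and ordering. For the second half of (ii), apply \eqref{ptdev} with $m\asymp\hat u^{-1/3}$ to paths started from a space-time grid of mesh $W/10$ by $\hat u\tau$, and use ordering. The union bound, including the $C/\eta$ values of $z$, costs only a power of $\hat u$.

Item (iii) is Lemma \ref{ker}(b). The first bound in (iv) follows from Lemma \ref{ker}(a) in both variables and Lemma \ref{energy}; the union over $z$ costs $C\eta^{-1}4^{-J}\le C\eta$. The second follows from Lemma \ref{ker}(c), applied to the windows of length $W$ at distance $r$ with $m\asymp(1+r/W)^{1/4}$.

\emph{Step 3: a near tie.} Suppose the events of Steps 1 and 2 occur. Let $z^*$ be the largest grid point with $\mu_{z^*}(A)\ge1/4$. Then $z_1\le z^*<z_2$. Put $z=z^*+2d$, and let $x,y\in[z-d,z+d]$. By ordering, $\mu_{x,y}(A)<1/4$, and \eqref{confined} holds for $\mu_{x,y}$. Hence $\mu_{x,y}(\min\gamma>2W)\ge1/2$.

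Let $A'$ be the event that $|\gamma_n|,|\gamma_{2n}|\le z_3$ and that the path spends at least $\hat u\tau$ steps of $[n,2n]$ in $[-z_3,W]$. By (ii), $\mu_{z^*}(A')\ge1/8$. Since $A'$ depends only on the middle third of the path, (iii) gives $\mu_{x,y}(A')\ge e^{-C\eta^{1/3}\sigma}$. Restrict $Z^a$ to $A'$, apply Jensen's inequality, and sum over $a$:
\[
\sum_{-z_3\le a\le W}g_a\ge\beta u\,\hat u\tau-C\eta^{1/3}\sigma W=(\hat u^2-C\hat u^{7/3})\beta^2\tau .
\]
If $C_0$ is large, each of these $a$ with $g_a\ge4$ is active. The others contribute $O(W)$. So $(x,y)$ is good.

There are $O(1/\eta)$ possible values of $z$. By translation invariance, with probability at least $c\eta$ all pairs in $[-d,d]^2$ are good and (iv) holds with $z=0$. Fix such an environment.

\emph{Step 4: selecting the endpoints.} Let $\rho$ and $D$ be the Bessel process and the Brownian motion in the definition of $q^*$, with $D(0)=0$. Then
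\[
V(x,y)=G(x,y)-\tfrac12(\rho(x)+\rho(y))+\tfrac12(D(x)-D(y)).
\]
The Markov property on dyadic intervals shows that, with probability at least $\eta^C$,
\begin{align*}
|D(x)|&\le\beta\sqrt{|x|\vee d}&&(|x|\le W),\\
|D(x)-D(y)|&\le C\sigma(1+r/W)^{1/4}+\theta_\tau|x-y|&&(\text{all }x,y).
\end{align*}
Also $\rho(0)\le1$ outside a negligible event, and $b\le\beta\sqrt d$. By (iv), we then have $V(x,y)\le V(0,0)-b$ for all $(x,y)\notin[-d,d]^2$, provided that
\begin{align*}
\rho(x)&\ge C(1+M_j)2^{-j/2}\sigma&&(|x|>d,\ 2^{-j-1}W<|x|\le2^{-j}W),\\
\rho(x)&\ge C\sigma(|x|/W)^{1/4}&&(|x|>W).
\end{align*}

On each side, $\rho$ dominates a Brownian coordinate. That coordinate stays above $-\beta\sqrt d$ up to distance $W$ with probability at least $c\sqrt\eta$. Shift it by a function which is linear on dyadic intervals, exceeds the first lower bound by $\beta\sqrt d$, and ends at a large multiple of $\sigma$. Such a function can be chosen with Cameron--Martin energy at most $C\sum_j(1+M_j^2)\le CJ$. By Cauchy--Schwarz, the shifted event has probability at least $c\eta e^{-CJ}\ge\eta^C$. Started from that height, the Bessel process satisfies the second lower bound with probability at least $1/2$.

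On the intersection of these events $\Delta(V)\ge b$. Hence $q^*(\G,K)\ge\eta^C$.
\end{proof}

\subsection{Final Steps}
Fix an integer $L\ge100$ with $L^{2/3}\ge C_0$. Let $\tau_0$ be the least multiple of $k_0$ above $\beta^{-8}$, and put
\[
\tau_k=L^k\tau_0,\qquad K_0=\hat u^{-9C_1},\qquad k_*=\lceil\hat u^{-C_2}\rceil,\qquad T=\tau_{k_*+1},
\]
with $C_2$ to be chosen. The blocks of level $k\le k_*$ are the intervals $[i\tau_k,(i+1)\tau_k]\subset[0,T]$. Let $I$ and $\nu$ be as in Proposition \ref{transfer}.

If $c_*$ is small, then $T\le N^{1/4}$ and $\delta^{1/8}\log T\le K_0^{-1/8}$. By ordering and \eqref{ptdev}, $\E\nu(\gamma\text{ leaves }3I)\le Ce^{-c\sqrt{K_0}}$. So Propositions \ref{transfer} and \ref{good} and Lemma \ref{bessel} show that every block in $[T/3,2T/3]$ satisfies
\begin{equation}\label{often}
\E\nu(\text{the block is good and starts in }3I)\ge\hat u^{C_1}/2 .
\end{equation}

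We next check that gains from different levels add. Fix $a$. For a path on a block of level $k$, define recursively
\[
Y_k=\sum Y_{k-1}+1_{a\text{ active}}\big(g_a1_{\rm far}-\log2\big),
\]
where the sum is over the sub-blocks of level $k-1$, and $Y_{-1}=0$. We claim that $\mu_{x,y}(e^{Y_k})\le e^{g_a}$.

By induction and the Markov property, $\mu_{x,y}(e^{\sum Y_{k-1}})\le e^{g_a}$. This settles the case when $a$ is not active. Suppose $a$ is active. On a far path, $a$ is not active for any smaller block, because $C_0W_{\tau_{k-1}}\le W_{\tau_k}$. So $\sum Y_{k-1}=0$ there, and $\mu_{x,y}(e^{Y_k})\le\frac12(e^{g_a}+e^{g_a})$. This proves the claim.

By the claim, Jensen's inequality, and the bound $g_a/2-\log2\ge g_a/4$ for active $a$,
\[
\Gamma_a:=\E\log\frac{\sum_{x,y\in I}e^{B(x)}Z^a_{0,T}(x,y)e^{B'(y)}}{\sum_{x,y\in I}e^{B(x)}Z_{0,T}(x,y)e^{B'(y)}}\ge\frac14\E\nu\Big(\sum_{\rm blocks}g_a1_{a\text{ active}}\Big).
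\]
The last sum is over blocks of all levels. Sum over $a\in4I$ and use \eqref{often}. Each level contributes at least $c\hat u^{C_1+2}\beta^2T=c\hat u^{C_1+2}\sigma_TW_T$. Hence some $a\in4I$ has
\[
\Gamma_a\ge ck_*\hat u^{C_1+2}\sigma_T/K_0 .
\]

By Lemma \ref{ker}, the logarithm of the denominator of $\Gamma_a$ has mean at least $Tf-C\sigma_T$. Therefore
\[
\E\max_{x,y\in I}\log Z^a_{0,T}(x,y)\ge Tf+\Gamma_a-C\sqrt{K_0}\,\sigma_T .
\]
Join the maximizing $x$ and $y$ to the line $a$ through two further slabs, of length $T$ or $T+1$ according to parity. These slabs are independent of the maximizing pair. By Lemma \ref{ker}, each has mean log partition function at least $Tf-CK_0^2\sigma_T$.

We obtain a partition function of even length $T'\le3T+2$, with both ends on the defect line. Its logarithm has mean at least
\[
T'f+\big(ck_*\hat u^{C_1+2}/K_0-CK_0^2\big)\sigma_T\ge T'f+\sigma_T,
\]
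if $C_2$ is large. By the supremum formula for $f^q$ recalled in the introduction, $f^q(\beta,u)-\Lambda(\beta)\ge f+\sigma_T/T'$. Lemma \ref{finite} with $\theta=0$ now gives
\[
f^q(\beta,u)-f^q(\beta,0)\ge\frac{\sigma_T}{T'}-N^{-1/3}\ge\frac1T\ge\beta^8\exp(-\hat u^{-C}).
\]
This holds when $\hat u\ge\beta^{c_*}$ and $\hat u$ is smaller than a constant. The remaining values $\hat u\le1/2$ follow by monotonicity in $u$, after increasing $C$. Monotonicity also gives $u_c^q(\beta)\ge0$. This proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{curv}.}
Let $N^{-1/7}\le|\theta|\le\beta^2$. Proposition \ref{loc} gives $H(\theta)-H(0)=(1+o(1))\theta^2/2$. By Lemma \ref{finite}, replacing $H$ by $p(\beta,\cdot)$ changes the left side by at most $2N^{-1/3}=o(\theta^2)$. \qed

\end{document}
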